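\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Kakeya-Nikodym bounds]{A short proof of the $L^{(d+2)/2}$ Kakeya-Nikodym maximal inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42B25}
\keywords{Kakeya maximal function, Nikodym maximal function, hairbrush, constant curvature.}

\begin{abstract}
We give a short proof of Wolff's $L^{(d+2)/2}$ bound for the Kakeya maximal function, and of the corresponding bound of Sogge and Xi for the Nikodym maximal function on manifolds of constant curvature, in every dimension $d\ge3$. The proof consists of one extremal choice and two applications of the Cauchy-Schwarz inequality. It uses no dyadic pigeonholing, no two-ends reduction and no induction on scales. For $p<(d+2)/2$ it gives the sharp power of $\delta$, without the usual factor $\delta^{-\epsilon}$.
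\end{abstract}
\maketitle

\section{Introduction}

In this paper, we prove the $L^{(d+2)/2}$ bounds for the Kakeya maximal function in $\mathbb R^d$ and for the Nikodym maximal function in constant curvature by a single elementary argument. We take a family of tubes that is nearly extremal for the desired inequality. Extremality forces some tube to meet many others, and a direct $L^2$ computation limits how many it can meet. Comparing the two bounds finishes the proof.

Let $0<\delta<1$, and let $T^\delta_\xi(a)$ be the $\delta$-neighborhood of the unit segment in $\mathbb R^d$ with center $a$ and direction $\xi\in S^{d-1}$. On a Riemannian manifold $(M^d,g)$ of positive injectivity radius, fix $0<\alpha<\frac12\operatorname{inj}M^d$, and let $T_\gamma^\delta$ be the $\delta$-neighborhood of a geodesic segment $\gamma$ of length $\alpha$. The Kakeya and Nikodym maximal functions are
\[
f_\delta^*(\xi)=\sup_{a\in\mathbb R^d}\frac1{|T_\xi^\delta(a)|}\int_{T_\xi^\delta(a)}|f|,
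\qquad
f_\delta^{**}(x)=\sup_{\gamma\ni x}\frac1{|T_\gamma^\delta|}\int_{T_\gamma^\delta}|f|.
\]
We always write $q=(d-1)p'$. The problem is to find the exponents $1\le p\le d$ such that, for every $\epsilon>0$,
\begin{align}
\|f_\delta^*\|_{L^q(S^{d-1})}&\le C_\epsilon\,\delta^{1-\frac dp-\epsilon}\|f\|_{L^p(\mathbb R^d)},\label{kak}\\
\|f_\delta^{**}\|_{L^q(M^d)}&\le C_\epsilon\,\delta^{1-\frac dp-\epsilon}\|f\|_{L^p(M^d)}.\label{nik}
\end{align}
In Euclidean space, C\'ordoba \cite{cordoba} settled the case $d=2$. The range $p\le(d+1)/2$ goes back to Drury \cite{drury} and to Christ, Duoandikoetxea and Rubio de Francia \cite{cdr}, and Bourgain \cite{bourgain} was the first to go beyond it. Wolff \cite{wolff} then studied hairbrushes, which are families of tubes that all meet one given tube, and obtained the following.

\begin{theorem}[Wolff, 1995]\label{thmW}
Let $d\ge3$ and $1\le p\le\frac{d+2}2$. Then \eqref{kak} holds, and \eqref{nik} holds for $M^d=\mathbb R^d$.
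\end{theorem}

Minicozzi and Sogge \cite{ms} showed that this does not extend to general manifolds. For constant curvature, Sogge \cite{sogge} treated $d=3$ by means of an auxiliary maximal function, which replaced Wolff's induction on scales; see also \cite{myz}. Xi \cite{xi} developed the method in all dimensions, reproving \eqref{kak} and establishing the next theorem.

\begin{theorem}[Sogge, 1999, for $d=3$; Xi, 2015]\label{thmX}
Let $d\ge3$ and $1\le p\le\frac{d+2}2$. If $(M^d,g)$ has constant curvature, then \eqref{nik} holds for $f$ supported in a fixed compact subset of a coordinate patch.
\end{theorem}

Gao, Liu and Xi \cite{glx} later reduced the constant curvature problem to the Euclidean one, using Beltrami's charts in which geodesics are straight. The simplest earlier route to Theorem \ref{thmX} that we know combines this reduction with one of the streamlined proofs of Wolff's bound. These are the bilinear proof of Tao, Vargas and Vega \cite[Theorems 3.1 and 3.4]{tvv}, and Katz's proof, presented in \cite{wisewell} and \cite[Chapter 23]{mattila}. Both sort pairs of tubes according to their dyadic angle, and both need further dyadic decompositions to handle a single angle. Larger ranges of $p$ are now known \cite{kt,kz,hrz,zahl}. For $d=3$, Wang and Zahl \cite{wz} proved the Kakeya set conjecture, and a proof of the maximal conjecture is announced in \cite{openai}. These results are much harder, and we use none of them.

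We shall prove the following statement, which contains Theorems \ref{thmW} and \ref{thmX}.

\begin{theorem}\label{main}
Let $d\ge3$ and $1\le p\le\frac{d+2}2$, and let $(M^d,g)$ have constant curvature. Then \eqref{kak} and \eqref{nik} hold, with no condition on the support of $f$. If $p<\frac{d+2}2$, they also hold with $\epsilon=0$.
\end{theorem}

Several ingredients are borrowed. The hairbrush is Wolff's and the $L^2$ method is C\'ordoba's. Deleting a short piece from each tube comes from Bourgain's bush argument. The idea of using the planarity of triangles, instead of sorting a hairbrush into planes, is Katz's. The separation of nearly parallel pairs from transverse ones comes from \cite{tvv} and from the broad-narrow method of Bourgain and Guth \cite{bg}. Passing to a densest subfamily is a standard device in extremal combinatorics. For manifolds we follow \cite{glx}.

The simplification lies in two places. In Lemma \ref{extremal}, one extremal choice gives both a lower bound on the density of every tube and transversality at one prescribed angle. In Lemma \ref{key}, the whole hairbrush is estimated at once, whatever the angles of its tubes. Together they replace the multiplicity argument, the auxiliary maximal function, the two-dimensional maximal theorems and the final bush argument of \cite{xi}. We quote only the Marcinkiewicz interpolation theorem and the classical description of spaces of constant curvature.

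The paper has two parts. Section 2 proves the Euclidean estimates, treating directions and base points together. Section 3 transfers them to manifolds by a change of coordinates.

\section{Kakeya and Nikodym maximal functions in Euclidean space}

Put $m=d-1\ge2$, so that $q=mp'$. We write points of $\mathbb R^d$ as $(t,y)\in\mathbb R\times\mathbb R^m$, and $|y|$ denotes the \emph{maximum} norm on $\mathbb R^m$. Thus a cube of side $\rho$ contains at most $(\rho+1)^m$ points of a $1$-separated set. In this section $A\lesssim B$ means $A\le CB$, where $C$ depends only on $d$ and $p$, and on $\epsilon$ when it appears.

\subsection{Preliminaries}
We work with tubes of width one, and bring back $\delta$ at the end. For an affine map $\ell:\mathbb R\to\mathbb R^m$, let
\[
T_\ell=\{(t,y):|t|\le1,\ |y-\ell(t)|\le\tfrac12\}.
\]
Its cross sections have measure $1$, so $|T_\ell|=2$. Each tube has a \emph{label} $P\ell\in\mathbb R^m$, defined by one of the two rules
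\[
P\ell=\ell'\quad\text{(Kakeya case)},\qquad P\ell=\ell(0)\quad\text{(Nikodym case)}.
\]
Fix either rule, and for locally integrable $f$ set
\[
\mathcal Xf(v)=\sup_{P\ell=v}\int_{T_\ell}|f|.
\]
This is a supremum of continuous functions of $v$, hence measurable.

\begin{theorem}\label{model}
If $1<p<\frac{d+2}2$, then $\|\mathcal Xf\|_{L^q(\mathbb R^m)}\lesssim\|f\|_{L^p(\mathbb R^d)}$.
\end{theorem}

Let $V\subset\mathbb R^m$ be a finite $1$-separated set, and for each $v\in V$ let $T_v=T_{\ell_v}$ be a tube with label $v$. To prove Theorem \ref{model} it is enough to show that, for all $p$ in the stated range and all measurable $E\subset\mathbb R^d$,
\begin{equation}\label{goal}
\sum_{v\in V}|E\cap T_v|\lesssim(\#V)^{1-\frac1q}|E|^{\frac1p}.
\end{equation}
Indeed, by \eqref{goal} a $1$-separated subset of $\{\mathcal X\chi_E>\lambda\}$ has $\lesssim\lambda^{-q}|E|^{q/p}$ elements. Taking a maximal such subset gives
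\[
|\{\mathcal X\chi_E>\lambda\}|\lesssim\lambda^{-q}|E|^{q/p}.
\]
By the Marcinkiewicz theorem \cite[Theorem 1.4.19]{grafakos}, a sublinear operator satisfying this bound for two pairs $1<p_j\le q_j<\infty$, with $p_0\ne p_1$ and $q_0\ne q_1$, is bounded from $L^p$ to $L^q$ on simple functions whenever $(1/p,1/q)$ lies on the open segment joining the points $(1/p_j,1/q_j)$. Our exponents lie on a line, and they satisfy
\begin{equation}\label{beta}
\beta:=\frac1p-\frac1q=\frac{d-p}{mp}>0.
\end{equation}
So Theorem \ref{model} follows for simple functions, and then in general by monotone convergence.

We need one geometric observation. Suppose that $T_k\cap T_\ell$ contains a point with first coordinate $t_0$, and let $b=k'-\ell'$. Then $|k(t_0)-\ell(t_0)|\le1$, which means that
\begin{equation}\label{meet}
|k(t)-\ell(t)-(t-t_0)b|\le1\qquad\text{for all }t.
\end{equation}
Taking $\tau=1$ in the Kakeya case and $\tau=-t_0$ in the Nikodym case, we get
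\begin{equation}\label{label}
|Pk-P\ell-\tau b|\le1\qquad\text{for some }\tau\in[-1,1].
\end{equation}
The cross sections of the two tubes meet only for $t$ in an interval of length at most $2/\max(1,|b|)$, and $|Pk-P\ell|\le1+|b|$ by \eqref{label}. Hence any two tubes satisfy
\begin{equation}\label{two}
|T_k\cap T_\ell|\le\frac6{1+|Pk-P\ell|}.
\end{equation}

\subsection{Extremal argument}
Fix $1<p<\frac{d+2}2$, a nonempty finite $1$-separated set $V_0$, and tubes $T_v$, $v\in V_0$, as above. For nonempty $V\subset V_0$ and $0<|E|<\infty$, let
\[
R(V,E)=\frac{\sum_{v\in V}|E\cap T_v|}{(\#V)^{1-1/q}|E|^{1/p}},\qquad K=\sup_{V,E}R(V,E).
\]
Since $|E\cap T_v|\le2|E|^{1/p}$, we have $0<K<\infty$. Our goal \eqref{goal} is the statement $K\lesssim1$.

Choose $E$ so that $\max_VR(V,E)>K/2$, and let $V$ attain this maximum. Put $n=\#V$, and define $\lambda\in(0,1]$ by $\sum_{v\in V}|E\cap T_v|=2\lambda n$. Then
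\begin{equation}\label{near}
Kn^{1-\frac1q}|E|^{\frac1p}\le4\lambda n.
\end{equation}

\begin{lemma}\label{extremal}
The pair $(V,E)$ has the following two properties.

$\mathrm{I}.$ For every $v\in V$ we have $|E\cap T_v|\ge\lambda$.

$\mathrm{II}.$ One of the tubes meets $h$ of the tubes $T_v$, $v\in V$, where
\[
h\gtrsim\frac{\lambda^2n^{1+\frac1m}}{|E|}.
\]
\end{lemma}

\begin{proof}
By the choice of $V$, and because $q\ge2$,
\[
\sum_{w\in V\setminus\{v\}}|E\cap T_w|\le2\lambda n\Big(1-\frac1n\Big)^{1-\frac1q}\le2\lambda n\Big(1-\frac1{2n}\Big)=2\lambda n-\lambda.
\]
This proves I.

Let $h=\max_{u\in V}\#\{v\in V:T_u\cap T_v\ne\emptyset\}$. Put $r=cn^{1/m}$, where $c>0$ is defined by $4\cdot3^m(4c)^{m\beta}=1$, with $\beta$ as in \eqref{beta}. If $r<1$, then $n\lesssim1$, and II holds because $h\ge1$ and $\lambda^2\le\lambda\le|E|$. So assume $r\ge1$.

Tile $\mathbb R^m$ by half-open cubes $Q$ of side $r$, and let $V_Q=V\cap3Q$, where $3Q$ is the union of $Q$ and its neighbors. Then $\#V_Q\le(4r)^m=(4c)^mn$ and $\sum_Q\#V_Q=3^mn$. Define
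\[
\mu=\sum_{v\in V}\chi_{T_v},\qquad\nu=\max_Q\sum_{v\in V_Q}\chi_{T_v}.
\]
Partition $E$ into measurable sets $E_Q$ such that the maximum is attained by $Q$ on $E_Q$. The definition of $K$, H\"older's inequality and \eqref{near} give
\[
\begin{aligned}
\int_E\nu=\sum_Q\sum_{v\in V_Q}|E_Q\cap T_v|
&\le K\sum_Q(\#V_Q)^{\beta}(\#V_Q)^{\frac1{p'}}|E_Q|^{\frac1p}\\
&\le3^m(4c)^{m\beta}Kn^{1-\frac1q}|E|^{\frac1p}\le\lambda n.
\end{aligned}
\]
Since $\int_E\mu=2\lambda n$, it follows that $\int_E(\mu-\nu)\ge\lambda n$.

Given $u\in V$, all $v\in V$ with $|u-v|\le r$ belong to a single $V_Q$. Therefore
\[
\sum_{|u-v|>r}\chi_{T_u}\chi_{T_v}\ge\mu(\mu-\nu)\ge(\mu-\nu)^2,
\]
where the sum is over ordered pairs in $V$. By the Cauchy-Schwarz inequality and \eqref{two},
\[
\frac{(\lambda n)^2}{|E|}\le\int_E(\mu-\nu)^2\le\sum_{|u-v|>r}|T_u\cap T_v|\le\frac{6nh}r.
\]
As $r=cn^{1/m}$, this proves II.
\end{proof}

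\noindent{\bf Remark:} This step takes the place of the bilinear reduction. The unknown constant $K$ is applied just once, to subfamilies of the same tubes, and nothing is rescaled or iterated. The gain comes from $q>p$, that is, from $p<d$.

\subsection{A key lemma}
Next we bound the size of a hairbrush from above.

\begin{lemma}\label{key}
Let $0<\lambda\le1$, and let $H\subset\mathbb R^m$ be a $1$-separated set with $h$ elements. Suppose that for each $v\in H$ the tube $T_v$, with label $v$, meets a fixed tube $T_\ell$ and satisfies $|E\cap T_v|\ge\lambda$. Then
\[
\lambda^dh\lesssim|E|\log(2+\lambda^mh).
\]
\end{lemma}

\begin{proof}
For $v\in H$, let $t_v$ be the first coordinate of a point of $T_v\cap T_\ell$, and put
\[
b_v=\ell_v'-\ell',\qquad Y_v=\{(t,y)\in E\cap T_v:|t-t_v|\ge\lambda/4\}.
\]
Then $|Y_v|\ge\lambda/2$.

Fix $v$, and let $H_v$ be the set of $w\in H$ with $Y_v\cap Y_w\ne\emptyset$. If $(t,y)\in Y_v\cap Y_w$, then $|\ell_v(t)-\ell_w(t)|\le1$, so two applications of \eqref{meet} give
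\[
|(t-t_w)b_w-(t-t_v)b_v|\le3.
\]
Dividing by $|t-t_w|\ge\lambda/4$, we find that $b_w$ is within $12/\lambda$ of $\mathbb Rb_v$. By \eqref{label}, all of $H_v$ lies within $13/\lambda$ of the set $P\ell+\mathbb Rb_v$, which is a line or a point.

Let $N(\rho)$ be the number of $w\in H_v$ with $|w-v|\le\rho$. We claim that
\[
N(\rho)\lesssim\min(\rho^m,\ \lambda^{1-m}\rho,\ h)\qquad\text{for }\rho\ge1.
\]
The first and third bounds are clear, and the first implies the second when $\rho\le1/\lambda$. When $\rho>1/\lambda$, the points being counted lie within $13/\lambda$ of a segment of length $O(\rho)$. They are therefore covered by $O(\lambda\rho)$ cubes of side $1/\lambda$, each containing $O(\lambda^{-m})$ of them. This proves the claim.

Using \eqref{two}, the substitution $\rho=s/\lambda$, and $m\ge2$, we obtain
\[
\begin{aligned}
\sum_{w\in H}|Y_v\cap Y_w|&\le\sum_{w\in H_v}\frac6{1+|v-w|}\le6\int_1^\infty N(\rho)\frac{d\rho}{\rho^2}\\
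&\lesssim\lambda^{1-m}\int_0^\infty\min(s^m,s,\lambda^mh)\frac{ds}{s^2}\lesssim\lambda^{1-m}\log(2+\lambda^mh).
\end{aligned}
\]
Finally, by the Cauchy-Schwarz inequality,
\[
\Big(\frac{\lambda h}2\Big)^2\le\Big(\int_E\sum_{v\in H}\chi_{Y_v}\Big)^2\le|E|\sum_{v,w\in H}|Y_v\cap Y_w|\lesssim|E|\,h\,\lambda^{1-m}\log(2+\lambda^mh).
\]
Since $m+1=d$, the lemma follows.
\end{proof}

\subsection{Completion of the proof}
We compare the two bounds for $h$, and then return to tubes of width $\delta$.

\begin{proof}[Proof of Theorem \ref{model}]
Put $s=\lambda n^{1/m}$. By property I, Lemma \ref{key} applies to the hairbrush given by property II. Since $h\le n$, we get
\[
\lambda^2s^d=\lambda^{d+2}n^{1+\frac1m}\lesssim\lambda^dh\,|E|\lesssim|E|^2\log(2+s^m).
\]
Because $p-1<d/2$, this gives $|E|\gtrsim\lambda s^{p-1}$ when $s\ge1$. The same bound holds when $s<1$, since $|E|\ge\lambda$. Now $\lambda s^{p-1}=(\lambda n^{1/q})^p$, so \eqref{near} yields $K\lesssim1$. This proves \eqref{goal}, and with it the theorem.
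\end{proof}

For a straight line $L\subset\mathbb R^d$ with Euclidean $\delta$-neighborhood $L^\delta$, write $A^\delta_Lf=\delta^{-m}\int_{L^\delta}|f|$. Let $Q_0=[-\frac12,\frac12]^d$.

\begin{lemma}\label{lines}
Let $1\le p\le\frac{d+2}2$ and $\epsilon\ge0$, with $\epsilon>0$ if $p=\frac{d+2}2$. If $f$ is supported in $Q_0$ and $0<\delta<1$, then
\[
\Big\|\sup_{L\parallel\xi}A^\delta_Lf\Big\|_{L^q_\xi(S^{d-1})}+\Big\|\sup_{L\ni x}A^\delta_Lf\Big\|_{L^q_x(Q_0)}\lesssim\delta^{1-\frac dp-\epsilon}\|f\|_{L^p}.
\]
\end{lemma}

\begin{proof}
The case $p=1$, $q=\infty$ is trivial. Let $1<p<\frac{d+2}2$. By symmetry among the coordinates, we need only consider lines with direction $(1,v)$, where $|v|\le1$. Fix $|t_0|\le\frac12$, and write such a line as $L=\{(t_0+t,a+tv):t\in\mathbb R\}$. Every point $(t_0+t,z)$ of $L^\delta$ satisfies $|z-a-tv|\le2\delta$. Hence
\[
A_L^\delta f\le4^m\int_{T_\ell}|F|,\qquad\text{where}\quad F(t,y)=f(t_0+t,4\delta y),\quad\ell(t)=\frac{a+tv}{4\delta}.
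\]
The integral is at most $\mathcal XF(v/4\delta)$ with the Kakeya labels, and at most $\mathcal XF(a/4\delta)$ with the Nikodym labels. In either case, Theorem \ref{model} gives
\[
\|\mathcal XF(\cdot/4\delta)\|_{L^q(\mathbb R^m)}\lesssim\delta^{\frac mq-\frac mp}\|f\|_{L^p}=\delta^{1-\frac dp}\|f\|_{L^p}.
\]
The first term in the lemma is now bounded, because surface measure is comparable to $dv$ for $|v|\le1$. For the second, take $x=(t_0,a)$ and integrate the $q$th power in $t_0$.

If $p=\frac{d+2}2$, choose $1<p_1<p$ with $d/p_1\le d/p+\epsilon$. Then $mp_1'>q$. Since $Q_0$ and $S^{d-1}$ have finite measure, the estimate for $p$ follows from that for $p_1$ by H\"older's inequality.
\end{proof}

The support condition is removed as follows. Let $\mathcal S$ be either of the operators $f\mapsto f^*_\delta$ and $f\mapsto f^{**}_\delta$. Partition the underlying space into sets $D_j$ such that every tube meets a bounded number of them. Then $\mathcal Sf\lesssim\sup_j\mathcal S(f\chi_{D_j})$. Since $q\ge p$, a uniform bound $\|\mathcal S(f\chi_{D_j})\|_{L^q}\le A\|f\chi_{D_j}\|_{L^p}$ implies
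\begin{equation}\label{local}
\|\mathcal Sf\|_{L^q}\lesssim A\Big(\sum_j\|f\chi_{D_j}\|_{L^p}^q\Big)^{\frac1q}\le A\|f\|_{L^p},
\end{equation}
with the usual modification for $q=\infty$. Taking the $D_j$ to be unit cubes and using Lemma \ref{lines}, we obtain the assertions of Theorem \ref{main} about $f^*_\delta$.

\section{Nikodym maximal function in spaces of constant curvature}

Let $(M^d,g)$ have constant curvature $\kappa$. Fix $0<\eta<1$ so small that $\rho_0=\alpha+3\eta<\frac12\operatorname{inj}M^d$. From now on, constants may also depend on $\kappa$, $\alpha$ and $\eta$.

\subsection{Preliminaries}
Since its injectivity radius is positive, $M^d$ is complete. Each component is therefore covered by the model space of curvature $\kappa$, which is Euclidean space, a sphere or a hyperbolic space \cite[Chapter 8]{docarmo}. A ball in $M^d$ has at most the volume of the model ball of the same radius. If the radius is less than $\operatorname{inj}M^d$, the two balls are isometric as Riemannian manifolds.

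The next lemma is classical, and it was applied to the Nikodym problem in \cite{glx}.

\begin{lemma}\label{chart}
For each $o\in M^d$ there is a diffeomorphism $\Phi$ from $B(o,\rho_0)$ onto an open subset of $Q_0$ that maps geodesic segments to straight segments. The norms of $d\Phi$ and its inverse are bounded by a constant $C_1\ge1$ independent of $o$.
\end{lemma}

\begin{proof}
We may work with one fixed ball in the model space, and we may assume $\kappa\ne0$. Realize the model as a sphere, or a sheet of a hyperboloid, centered at the origin of $\mathbb R^{d+1}$. Its geodesics are its intersections with $2$-planes through the origin. Central projection from the origin onto the tangent hyperplane at $o$ thus maps geodesics into lines.

If $\kappa<0$, this projection is a smooth embedding of the whole sheet. If $\kappa>0$, it is a smooth embedding of the open hemisphere centered at $o$. That hemisphere contains the closure of $B(o,\rho_0)$, because $\rho_0<\frac12\operatorname{inj}M^d\le\pi/(2\sqrt\kappa)$. A dilation puts the image of the ball inside $Q_0$, and the bounds follow by compactness.
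\end{proof}

\subsection{Completion of the proof}
Let $p$ and $\epsilon$ be as in Lemma \ref{lines}. Take a maximal $\eta$-separated set $\{o_j\}$ in $M^d$, and partition $M^d$ into measurable sets $D_j\subset B(o_j,\eta)$. The balls $B(o_j,\eta/2)$ are disjoint, and tubes have diameter at most $\alpha+2$. Comparing volumes, we see that each tube meets a bounded number of the $D_j$. By \eqref{local}, we may therefore assume that $f$ vanishes outside a single ball $B(o,\eta)$.

If $\eta/C_1\le\delta<1$, every tube has volume $\gtrsim1$. Then $f^{**}_\delta\lesssim\|f\|_{L^1}\lesssim\|f\|_{L^p}$, and $f_\delta^{**}$ vanishes outside $B(o,\alpha+2)$, so \eqref{nik} is immediate.

Now let $\delta<\eta/C_1$. A geodesic $\gamma$ of length $\alpha$ is minimizing, so $T_\gamma^\delta$ contains at least $\alpha/(2\delta)$ disjoint open balls of radius $\delta$. Thus $|T_\gamma^\delta|\gtrsim\delta^{d-1}$. If $T_\gamma^\delta$ meets $B(o,\eta)$, it lies in $B(o,\rho_0)$, and by Lemma \ref{chart} we have $\Phi(T_\gamma^\delta)\subset L^{C_1\delta}$, where $L$ is the line containing $\Phi(\gamma)$. Let $\tilde f=f\circ\Phi^{-1}$, extended by zero. Then $f^{**}_\delta$ vanishes outside $B(o,\rho_0)$, and
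\[
f_\delta^{**}(x)\lesssim\sup_{L\ni\Phi(x)}A_L^{C_1\delta}\tilde f\qquad\text{for }x\in B(o,\rho_0).
\]
The Jacobian of $\Phi$ is bounded above and below, so Lemma \ref{lines} gives
\[
\|f_\delta^{**}\|_{L^q(M^d)}\lesssim\delta^{1-\frac dp-\epsilon}\|\tilde f\|_{L^p(\mathbb R^d)}\lesssim\delta^{1-\frac dp-\epsilon}\|f\|_{L^p(M^d)}.
\]
This is \eqref{nik}, and the proof of Theorem \ref{main} is complete.\qed

\end{document}
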